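\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}{{\rm e}}
\newcommand{\Hm}{H^1_\mu(\cG)}

\title{The Palais--Smale condition for $L^2$-supercritical\\ NLS equations on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that the mass-supercritical NLS energy on a compact metric graph, constrained to any prescribed mass, satisfies the Palais--Smale condition at every level. The proof is a short computation with an approximate first integral on each edge. As a consequence, the theorem of Chang, Jeanjean and Soave on positive non-constant bound states follows, for the same range of masses, from the classical mountain pass argument. No monotonicity trick, Morse index estimate or blow-up analysis is needed.
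\end{abstract}

\medskip

{\small \noindent Key Words: Nonlinear Schr\"odinger equations; $L^2$-supercritical; Compact metric graph; Palais--Smale condition.}

\section{Introduction and main results}\label{sec: intro}

This paper concerns the critical points of the NLS energy
\begin{equation}\label{energy}
E(u)=\frac12\int_{\cG}|u'|^2\,dx-\frac1p\int_{\cG}|u|^p\,dx, \qquad p>6,
\end{equation}
on a \emph{compact metric graph} $\cG$, among functions of prescribed mass
\begin{equation}\label{mass}
\int_{\cG}|u|^2\,dx=\mu>0.
\end{equation}
These \emph{bound states} are the profiles of standing waves for the focusing Schr\"odinger equation on $\cG$; see \cite{KNP} for the physical background and a survey.

For $p\le 6$, bound states on compact graphs were studied in \cite{CDS,D}. For $p>6$ the constrained energy is not bounded from below, and the main obstacle to a min-max argument is to show that Palais--Smale sequences are bounded. The scaling method that achieves this in $\R^N$ \cite{J97} has no counterpart on a graph. Chang, Jeanjean and Soave \cite{CJS} circumvented the obstacle and found a positive solution of mountain pass type. Later work has treated non-compact graphs \cite{BCJS23,CGJT,DJS} and other families of solutions on compact graphs \cite{GW,JS}. Our purpose is to give a short proof of the theorem of \cite{CJS}, by showing that \emph{all} Palais--Smale sequences are in fact bounded.

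\subsection*{Basic notations and main results}

Throughout, $\cG$ is connected and has finitely many edges. Each edge $\edge$ is identified with a bounded interval $[0,\ell_\edge]$, and $\ell$ is the total length. We write $\|\cdot\|_q$ for the norm of $L^q(\cG)$. The space $H^1(\cG)$ consists of the continuous functions on $\cG$ that are $H^1$ on each edge. It carries the scalar product $\langle u,v\rangle=\int_\cG (u'v'+uv)\,dx$, with norm $\|\cdot\|$, and it embeds compactly in $C(\cG)$. The constraint
\[
\Hm:=\{u\in H^1(\cG):\ \|u\|_2^2=\mu\}
\]
is a closed smooth hypersurface of $H^1(\cG)$. The critical points of $E$ on $\Hm$ are the functions of mass $\mu$ that solve, for some $\lambda\in\R$,
\begin{equation}\label{pb}
\begin{cases}
-u''+\lambda u=|u|^{p-2}u & \text{on each edge},\\
\sum_{\edge\succ{\rm v}}u_\edge'({\rm v})=0 & \text{at each vertex ${\rm v}$}.
\end{cases}
\end{equation}
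In the second line (the Kirchhoff condition) the sum runs over the derivatives of $u$ in all directions leaving ${\rm v}$. One solution is the constant $\kappa_\mu:=(\mu/\ell)^{1/2}$. As in \cite{CJS}, we set
\begin{equation}\label{mu1}
\mu_1:=\ell\left(\frac{\lambda_2(\cG)}{p-2}\right)^{\frac{2}{p-2}},
\quad\text{where}\quad
\lambda_2(\cG):=\inf\left\{\frac{\|\varphi'\|_2^2}{\|\varphi\|_2^2}:\ \varphi\in H^1(\cG)\setminus\{0\},\ \int_\cG\varphi\,dx=0\right\}>0.
\end{equation}

The following is \cite[Theorem 1.1]{CJS}, with the threshold and the min-max level made explicit.

\begin{theorem}\label{thm: main}
Let $\cG$ be a compact metric graph, $p>6$ and $0<\mu<\mu_1$. Then there exists $w\in\Hm$ with $w\ge0$ and $E(w)<E(\kappa_\mu)$. For any such $w$, put
\begin{equation}\label{level}
c:=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)),\qquad
\Gamma:=\{\gamma\in C([0,1],\Hm):\ \gamma(0)=\kappa_\mu,\ \gamma(1)=w\}.
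\end{equation}
Then $c>E(\kappa_\mu)$, and problem \eqref{pb} has a positive non-constant solution $u\in\Hm$ with $E(u)=c$.
\end{theorem}

We deduce it from a compactness result which, to our knowledge, is new. A \emph{Palais--Smale sequence} is a sequence $\{u_n\}\subset\Hm$ along which $E$ is bounded and the gradient of $E|_{\Hm}$ tends to $0$ in $H^1(\cG)$.

\begin{theorem}\label{thm: PS}
Let $\cG$ be a compact metric graph, $p>6$ and $\mu>0$. Then every Palais--Smale sequence for $E$ on $\Hm$ has a subsequence converging in $H^1(\cG)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm: PS} places no restriction on the mass, on the level or on the sign of the functions. The condition $\mu<\mu_1$ serves only to produce the mountain pass geometry, and we do not address the question, raised in \cite{CJS}, of whether it can be dropped. The construction in \cite{CJS} also bounds the Morse index of the solution. That bound is a tool there and not part of the theorem; we neither use nor prove it.
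\end{remark}

The proof in \cite{CJS} begins by placing a parameter $\rho$ in front of the nonlinearity. A version of the monotonicity trick \cite{J99} with second order information, established in \cite{BCJS24}, gives solutions of bounded Morse index for almost every $\rho$. A blow-up analysis, involving limit problems on star graphs and exponential decay estimates, then allows one to let $\rho\to1$. This analysis has recently been extended in \cite{CDGJT}.

We work with $E$ itself, and the idea is easiest to see for exact solutions. For these, the quantity
\[
H=\frac12|u'|^2+\frac1p|u|^p-\frac\lambda2u^2
\]
is constant on each edge. Suppose that the mass is fixed, the energy is bounded and $K=\|u'\|_2^2$ is large. Then $\lambda$ is of order $K$, and $\int_\cG H\,dx$ is close to $\frac{6-p}{4}K$, which is negative. On the other hand, testing the equation with one fixed function shows that each edge contains a point where $u$ is small. At that point, and hence on the whole edge, $H\ge-o(K)$. This is a contradiction.

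Two adjustments make the argument work for Palais--Smale sequences. We subtract from $u'$ the derivative of the constrained gradient, so that $H$ can be differentiated. We then estimate only the \emph{negative part} of $H$. Where $H<0$ the nonlinear term is controlled by the linear one, so no $L^\infty$ bound is required.

The first integral $H$ is classical, and the closest earlier uses we know in this context both concern exact solutions on non-compact graphs. Carrillo, Galant, Jeanjean and Troestler \cite[Section 3]{CGJT} derive from it a Pohozaev identity on graphs. Dovetta, Jeanjean and Serra \cite[Section 3]{DJS} use it to bound from below the energy of positive solutions of small mass. The mountain pass geometry is taken from \cite{CDS,CJS}, and we reprove it in Section \ref{sec: min}. Section \ref{sec: PS} contains the new part, the proof of Theorem \ref{thm: PS}. In Section \ref{sec: mp} we conclude by the argument of Ambrosetti and Rabinowitz \cite{AR}, with the usual device of replacing a path by its absolute value. Apart from basic facts on Sobolev spaces and ODEs, the only result we quote is the standard deformation lemma.

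\section{The geometry around the constant solution}\label{sec: min}

\begin{proposition}\label{prop: geom}
Let $0<\mu<\mu_1$.
\begin{itemize}
\item[(i)] There exist $r,\delta>0$ such that $E(u)\ge E(\kappa_\mu)+\delta\|u-\kappa_\mu\|^2$ for all $u\in\Hm$ with $\|u-\kappa_\mu\|\le r$.
\item[(ii)] There exists $w\in\Hm$ with $w\ge0$ and $E(w)<E(\kappa_\mu)$. For any such $w$, the class $\Gamma$ in \eqref{level} is non-empty and $c>E(\kappa_\mu)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $u=\kappa_\mu+\psi$. The constraint reads $2\kappa_\mu\int_\cG\psi\,dx=-\|\psi\|_2^2$. Since $\|\psi\|_\infty\le C\|\psi\|$, Taylor's formula gives, as $\|\psi\|\to0$,
\begin{align*}
E(u)-E(\kappa_\mu)&=\frac12\|\psi'\|_2^2-\kappa_\mu^{p-1}\int_\cG\psi\,dx-\frac{p-1}{2}\kappa_\mu^{p-2}\|\psi\|_2^2+O(\|\psi\|^3)\\
&=\frac12\|\psi'\|_2^2-\frac{p-2}{2}\kappa_\mu^{p-2}\|\psi\|_2^2+O(\|\psi\|^3).
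\end{align*}
Applying the definition of $\lambda_2(\cG)$ to $\psi$ minus its mean, we get
\[
\|\psi\|_2^2\le\frac{\|\psi'\|_2^2}{\lambda_2(\cG)}+\frac1\ell\Big(\int_\cG\psi\,dx\Big)^2=\frac{\|\psi'\|_2^2}{\lambda_2(\cG)}+O(\|\psi\|^4).
\]
By \eqref{mu1}, the number $\theta:=(p-2)\kappa_\mu^{p-2}/\lambda_2(\cG)$ is less than $1$. Using the last inequality twice,
\[
E(u)-E(\kappa_\mu)\ge\frac{1-\theta}{2}\|\psi'\|_2^2+O(\|\psi\|^3)\ge\frac{1-\theta}{2}\,\frac{\lambda_2(\cG)}{1+\lambda_2(\cG)}\|\psi\|^2+O(\|\psi\|^3),
\]
and (i) follows.

(ii) Fix an edge $\edge$ and a function $v\in C_c^\infty(\R)$, $v\ge0$, of mass $\mu$ and supported in $(0,\ell_\edge)$. For $s\ge1$, define $v_s(x):=s^{1/2}v(sx)$ on $\edge$ and $v_s:=0$ elsewhere. Then $v_s\in\Hm$ and, since $p>6$,
\[
E(v_s)=\frac{s^2}{2}\|v'\|_2^2-\frac{s^{(p-2)/2}}{p}\|v\|_p^p\to-\infty\qquad\text{as }s\to+\infty.
\]
So $w=v_s$ is admissible for large $s$. Given any admissible $w$, the functions $(1-t)\kappa_\mu+tw$, normalized to have mass $\mu$, form a path in $\Gamma$. By (i) we have $\|w-\kappa_\mu\|>r$. Hence every path in $\Gamma$ meets the sphere $\|u-\kappa_\mu\|=r$, and $c\ge E(\kappa_\mu)+\delta r^2$.
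\end{proof}

\section{Compactness of Palais--Smale sequences}\label{sec: PS}

In this section $\mu>0$ is arbitrary. Let $\{u_n\}$ be a Palais--Smale sequence, and let $h_n$ be the gradient of $E|_{\Hm}$ at $u_n$, so that $\|h_n\|\to0$. The linear form $E'(u_n)-\langle h_n,\cdot\rangle$ vanishes on the tangent space $\{\varphi:\int_\cG u_n\varphi\,dx=0\}$. Hence there exists $\lambda_n\in\R$ such that
\begin{equation}\label{weak}
\int_\cG\big(u_n'\varphi'+\lambda_nu_n\varphi-|u_n|^{p-2}u_n\varphi\big)\,dx=\langle h_n,\varphi\rangle\qquad\forall\varphi\in H^1(\cG).
\end{equation}
The choice $\varphi=u_n$ gives
\begin{equation}\label{nehari}
\lambda_n\mu=\|u_n\|_p^p-\|u_n'\|_2^2+\langle h_n,u_n\rangle.
\end{equation}

\begin{proposition}\label{prop: bdd}
The sequence $\{u_n\}$ is bounded in $H^1(\cG)$.
\end{proposition}

\begin{proof}
Suppose that $K_n:=\|u_n'\|_2^2\to+\infty$ along a subsequence. The boundedness of $E(u_n)$ and \eqref{nehari} give
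\begin{equation}\label{sizes}
\|u_n\|_p^p=\frac p2K_n+O(1),\qquad \lambda_n\mu=\frac{p-2}{2}K_n+o(K_n).
\end{equation}
In particular, we may assume that $\lambda_n>0$. On each edge we define
\[
z_n:=u_n'-h_n',\qquad H_n:=\frac12z_n^2+\frac1p|u_n|^p-\frac{\lambda_n}{2}u_n^2.
\]
Since $\|z_n\|_2^2=K_n+o(K_n)$, we deduce from \eqref{sizes} that
\begin{equation}\label{intH}
\int_\cG H_n\,dx=\Big(\frac12+\frac12-\frac{p-2}{4}\Big)K_n+o(K_n)=-\frac{p-6}{4}K_n+o(K_n).
\end{equation}
Let $H_n^-:=\max\{-H_n,0\}$. We shall prove that
\begin{equation}\label{claim}
\sup_\edge H_n^-=o(K_n)\qquad\text{for each edge }\edge.
\end{equation}
There are finitely many edges, all of finite length, so \eqref{claim} implies $\int_\cG H_n\,dx\ge-o(K_n)$. This contradicts \eqref{intH}, because $p>6$. It remains to prove \eqref{claim} for a fixed edge $\edge=[0,\ell_\edge]$.

\smallskip

\emph{Step 1) There exist points $x_n\in\edge$ such that $u_n(x_n)\to0$.}

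In \eqref{weak}, take $\varphi(x)=x(\ell_\edge-x)$ on $\edge$ and $\varphi=0$ elsewhere. By H\"older's inequality and \eqref{sizes},
\[
\lambda_n\Big|\int_\edge u_n\varphi\,dx\Big|\le C\big(\|u_n'\|_2+\|u_n\|_p^{p-1}+\|h_n\|\big)=O\big(K_n^{1-1/p}\big).
\]
As $\lambda_n/K_n$ has a positive limit, $\int_\edge u_n\varphi\,dx\to0$. Since $\varphi\ge0$, the mean value theorem shows that this integral equals $u_n(x_n)\int_\edge\varphi\,dx$ for some $x_n\in\edge$.

\smallskip

\emph{Step 2) Proof of \eqref{claim}.}

Test functions supported in the interior of $\edge$ show, by \eqref{weak}, that
\[
z_n'=\lambda_nu_n-|u_n|^{p-2}u_n-h_n
\]
in the sense of distributions. The right-hand side is continuous, so $z_n\in C^1([0,\ell_\edge])$ and $H_n$ is absolutely continuous on $\edge$. Using $u_n'=z_n+h_n'$, we find, almost everywhere on $\edge$,
\[
H_n'=z_nz_n'+\big(|u_n|^{p-2}-\lambda_n\big)u_n(z_n+h_n')=\big(|u_n|^{p-2}-\lambda_n\big)u_nh_n'-z_nh_n.
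\]
At any point where $H_n<0$, the definition of $H_n$ forces $|u_n|^{p-2}<\frac p2\lambda_n$, and therefore $\big||u_n|^{p-2}-\lambda_n\big|\le\frac p2\lambda_n$. Now $H_n^-$ is absolutely continuous, and its derivative is almost everywhere equal to $-H_n'$ on $\{H_n<0\}$ and to $0$ elsewhere. Thus
\[
|(H_n^-)'|\le\frac p2\lambda_n|u_n||h_n'|+|z_n||h_n|\qquad\text{a.e.\ on }\edge.
\]
Moreover, $H_n^-(x_n)\le\frac{\lambda_n}{2}u_n(x_n)^2$. Integrating from $x_n$ and using the Cauchy--Schwarz inequality, we obtain
\[
\sup_\edge H_n^-\le\frac{\lambda_n}{2}u_n(x_n)^2+\frac p2\lambda_n\sqrt\mu\,\|h_n'\|_2+\|z_n\|_2\|h_n\|_2.
\]
Here $\lambda_n=O(K_n)$ and $\|z_n\|_2=O(K_n^{1/2})$, while $u_n(x_n)\to0$ and $\|h_n\|\to0$. Hence each of the three terms is $o(K_n)$.
\end{proof}

Passing from boundedness to convergence is routine (compare \cite[Proposition 3.1]{D}).

\begin{proof}[Proof of Theorem \ref{thm: PS}]
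By Proposition \ref{prop: bdd}, a subsequence of $\{u_n\}$ converges to some $u$, weakly in $H^1(\cG)$ and uniformly on $\cG$. By \eqref{nehari}, $\{\lambda_n\}$ is bounded. Taking $\varphi=u_n-u$ in \eqref{weak}, we get $\int_\cG u_n'(u_n'-u')\,dx\to0$. Weak convergence gives $\int_\cG u'(u_n'-u')\,dx\to0$. Subtracting, we conclude that $\|u_n'-u'\|_2\to0$.
\end{proof}

\section{The mountain pass solution}\label{sec: mp}

We use the deformation lemma in the following form; see \cite[Chapter II, Theorem 3.11]{St}.

\begin{lemma}\label{lem: def}
Let $M$ be a closed smooth submanifold of a Hilbert space, and let $J\in C^1(M)$ satisfy the Palais--Smale condition. Let $c\in\R$ and $\bar\eps>0$, and let $N\subset M$ be an open set containing all critical points of $J$ at level $c$. Then there exist $\eps\in(0,\bar\eps)$ and a continuous map $\eta:M\to M$ such that
\begin{itemize}
\item[(i)] $\eta(u)=u$ if $|J(u)-c|\ge\bar\eps$;
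\item[(ii)] $J(\eta(u))<c-\eps$ if $u\notin N$ and $J(u)<c+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Proposition \ref{prop: geom} provides $w$ and shows that $\bar\eps:=c-E(\kappa_\mu)>0$.

We first note that the map $u\mapsto|u|$ preserves the mass, the energy and the $H^1$ norm. It is also continuous on $H^1(\cG)$: if $u_n\to u$, then $|u_n|$ converges to $|u|$ weakly, with convergence of the norms. Since $\kappa_\mu,w\ge0$, it follows that $|\gamma|\in\Gamma$ whenever $\gamma\in\Gamma$.

Suppose that $E$ has no non-negative critical point on $\Hm$ at level $c$. By Theorem \ref{thm: PS}, we can then apply Lemma \ref{lem: def} to $J=E|_{\Hm}$ and to the open set $N=\{u\in\Hm:\min_\cG u<0\}$. Choose $\gamma\in\Gamma$ with $\max_tE(\gamma(t))<c+\eps$. The path $|\gamma|$ satisfies the same bound and does not meet $N$. By (i) the path $\eta\circ|\gamma|$ belongs to $\Gamma$, and by (ii) the energy along it is below $c-\eps$. This contradicts the definition of $c$.

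Hence \eqref{pb} has a solution $u\in\Hm$ with $u\ge0$ and $E(u)=c$, and $u$ is of class $C^2$ on each edge. It is not constant, because $\kappa_\mu$ is the only non-negative constant in $\Hm$ and $c>E(\kappa_\mu)$.

Finally, suppose that $u(x_0)=0$. The derivatives of $u$ in the directions leaving $x_0$ are non-negative. Their sum is zero, by the Kirchhoff condition if $x_0$ is a vertex and by differentiability otherwise. So they all vanish, and uniqueness for the Cauchy problem gives $u\equiv0$ on every edge containing $x_0$. The zero set of $u$ is therefore open and closed. As $\cG$ is connected and $\mu>0$, this set is empty, and $u>0$ on $\cG$.
\end{proof}

\end{document}
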